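\documentclass[envcountsame]{llncs}

\makeatletter
\renewcommand*\l@author[2]{}
\renewcommand*\l@title[2]{}
\makeatother

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\Musat}{\mathcal{MU}}
\newcommand{\Smusat}{\mathcal{SMU}}
\newcommand{\Esmusat}{\mathcal{ESMU}}
\newcommand{\Pf}{\mathcal{P}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dpl}{DP}
\DeclareMathOperator{\sdp}{sDP}
\DeclareMathOperator{\singind}{si}

\begin{document}

\pagestyle{headings}

\title{On the singularity index of\\ minimally unsatisfiable clause-sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Singular DP-reduction eliminates, by resolution, a variable one of whose literals occurs exactly once. Kullmann and Zhao proved that all complete singular DP-reductions of a minimally unsatisfiable clause-set $F$ take the same number of steps, the \emph{singularity index} $\singind(F)$. We give a short proof by an invariant. Let $\mu(F)$ be the number of maximal elements among the proper subsets of $F$ without pure literals. A reduction step does not change $\mu$, and when no step is possible, $\mu$ is the number $c$ of clauses. Hence $\singind(F) = c(F) - \mu(F)$. We also give short proofs of their other main results: confluence for saturated $F$, and confluence modulo isomorphism for eventually saturated $F$ and for deficiency $2$.
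\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The class $\Musat$ of minimally unsatisfiable clause-sets is usually studied one deficiency at a time, the deficiency being the number of clauses minus the number of variables; see \cite{KBK09}. The first step is to remove all variables having a literal that occurs only once. Singular DP-reduction does this while preserving minimal unsatisfiability and deficiency. However, a step can create new singular variables and destroy old ones, and the set $\sdp(F)$ of final results for $F \in \Musat$ can contain non-isomorphic clause-sets \cite[Example 19]{KZ13}. So one asks:
\begin{itemize}
\item What do the elements of $\sdp(F)$ always have in common?
\item For which $F$ are they equal, or at least isomorphic?
\end{itemize}

\subsection{The theorems of Kullmann and Zhao}
\label{sec:known}

The general answer to the first question in \cite{KZ13} is its Theorem 63: for every $F \in \Musat$, all complete reductions have the same length. The proof there compares reduction sequences by reordering them. It rests on
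\begin{itemize}
\item an analysis of how literal degrees change (Lemma 24, Corollary 25);
\item commutativity of DP-reduction modulo subsumption, taken from \cite{KL97};
\item an exchange theorem for neighbouring steps (Theorem 41);
\item a description of all complete reductions by hypergraph transversals, in case no variable occurs exactly twice (Lemma 57);
\item an induction which handles the variables occurring exactly twice.
\end{itemize}
On the second question, \cite{KZ13} shows that the result is unique for saturated $F$ (Theorem 23), and unique up to isomorphism if all results are saturated (Theorem 71) or if the deficiency is $2$ (Theorem 74).

\subsection{Overview on results}
\label{sec:overview}

Our main contribution is a proof of the length theorem which needs none of the five ingredients above, and which only ever examines a single reduction step. Section \ref{sec:sing} describes such a step as a substitution. In Section \ref{sec:index} we observe that the step preserves the inclusion order on the subsets without pure literals, and that the final number of clauses can be read off from this order. This gives Theorem \ref{thm:index}, including a formula for the length which does not refer to reductions.

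The remaining sections treat the other main results of \cite{KZ13}, and are not needed for Theorem \ref{thm:index}. Section \ref{sec:confl} reduces questions of confluence to two singular literals in one clause, and settles the saturated case (Theorem \ref{thm:sat}). The eventually saturated case follows in Section \ref{sec:evsat} (Theorem \ref{thm:evsat}), and deficiency $2$ in Section \ref{sec:mu2}. Only this last application uses a result from the literature, namely, as in \cite{KZ13}, the classification of Kleine B\"uning \cite{KB00}.

\subsection{Remarks on related publications}
\label{sec:related}

Later work using singular DP-reduction, such as \cite{KZ16,AK20,KC26}, refers to \cite{KZ13} for its theory. We know of no other proof of the length theorem, and of no earlier use of the invariant $\mu$. A loosely similar device, in another subject, is the tracking of siphons of a reaction network under removal of intermediates \cite{MFW15}.

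That a step preserves minimal unsatisfiability and removes exactly one clause (Lemma \ref{lem:step}) is well known; see \cite[Lemma 9]{KZ13} and the references there. Sections \ref{sec:confl} and \ref{sec:evsat} keep two ideas of \cite{KZ13}: passing to a counterexample which diverges in the last step (Lemma 66 and Corollary 69 there, in the spirit of Newman's lemma \cite{New42}), and the concluding renaming (Lemma 68 there). The simplification in these sections comes from distinguishing singular \emph{literals} by the clause they lie in, rather than singular variables by their degrees. This makes the exchange theorem and the sorting of reduction sequences unnecessary.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Clause-sets}

A literal $x$ has a complement $\ol{x}$ and an underlying variable $\var(x)$. A \textbf{clause} is a finite set of literals which is clash-free, that is, contains no pair $x, \ol{x}$. A \textbf{clause-set} $F$ is a finite set of clauses. We write $\var(F)$ for its set of variables, and put $n(F) := |\var(F)|$, $c(F) := |F|$ and $\delta(F) := c(F) - n(F)$. A literal $x$ is \textbf{pure} in $F$ if $x$ occurs in $F$ and $\ol{x}$ does not. Two clause-sets are \textbf{isomorphic} if a complement-preserving bijection of literals turns one into the other.

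Assignments give truth values to all variables. An assignment satisfies a set of literals if it makes one of them true, and otherwise falsifies it; it satisfies a clause-set if it satisfies every clause.

The \textbf{DP-reduction} $\dpl_v(F)$ of $F$ on a variable $v$ \cite{DP60} consists of the clauses of $F$ containing neither $v$ nor $\ol{v}$, together with all clash-free sets $(C \sm \set{v}) \cup (D \sm \set{\ol{v}})$, where $v \in C \in F$ and $\ol{v} \in D \in F$.

\subsection{Minimal unsatisfiability}

Let $F$ be unsatisfiable. A \textbf{witness} for $D \in F$ is an assignment satisfying $F \sm \set{D}$; it necessarily falsifies $D$. We have $F \in \Musat$ ($F$ is \textbf{minimally unsatisfiable}) if every clause has a witness. In this case $F$ has no pure literal $x$: otherwise take a witness for a clause containing $x$, and set $x$ to true, obtaining an assignment which satisfies $F$.

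\section{Singularity}
\label{sec:sing}

Consider $F \in \Musat$. A literal $x$ is \textbf{singular} if it lies in exactly one clause of $F$, its \textbf{main clause}. We allow both $x$ and $\ol{x}$ to be singular. A step of \textbf{singular DP-reduction} leads from $F$ to
\[
  F/x := \dpl_{\var(x)}(F)
\]
for a singular literal $x$. (As there are no pure literals, the variables eliminated in this way are exactly the singular variables of \cite{KZ13}.) If there is no singular literal, then $F$ is \textbf{nonsingular}. A sequence of steps is \textbf{complete} if it ends in a nonsingular clause-set, and $\sdp(F)$ is the set of results of complete sequences starting from $F$.

\begin{definition}\label{def:subst}
  Let $x$ be a singular literal of $F \in \Musat$ with main clause $C$. By $\sigma_x$ we denote the substitution of $C \sm \set{x}$ for $\ol{x}$ in sets of literals:
  \[
    \sigma_x(D) :=
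    \begin{cases}
      (D \sm \set{\ol{x}}) \cup (C \sm \set{x}) & \text{if } \ol{x} \in D,\\
      D & \text{otherwise.}
    \end{cases}
  \]
\end{definition}
Thus $F/x$ consists of the clash-free sets among the $\sigma_x(D)$, $D \in F \sm \set{C}$.

\begin{lemma}\label{lem:step}
  Let $x$ be a singular literal of $F \in \Musat$ with main clause $C$. Then $\sigma_x$ is a bijection from $F \sm \set{C}$ to $F/x$, and $F/x \in \Musat$. Every witness for $D \in F \sm \set{C}$ is a witness for $\sigma_x(D) \in F/x$.
\end{lemma}
\begin{proof}
No assignment satisfies all $\sigma_x(E)$, $E \in F \sm \set{C}$: giving $\ol{x}$ the truth value of the clause $C \sm \set{x}$ would turn it into an assignment satisfying $F$.

Let $\varphi$ be a witness for $D \in F \sm \set{C}$. It satisfies $C$, so if it makes $\ol{x}$ true, then it satisfies $C \sm \set{x}$. Hence $\varphi$ satisfies $\sigma_x(E)$ for all $E \in F \sm \set{C,D}$, and therefore falsifies $\sigma_x(D)$. So $\sigma_x(D)$ is clash-free, differs from all these $\sigma_x(E)$, and has the witness $\varphi$. \qed
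\end{proof}

\section{The singularity index}
\label{sec:index}

\begin{definition}\label{def:mu}
  For $F \in \Musat$ let $\Pf(F)$ be the set of all $S \sse F$ such that no literal is pure in $S$, ordered by inclusion. Let $\mu(F)$ be the number of maximal elements of $\Pf(F) \sm \set{F}$.
\end{definition}
The least element of $\Pf(F)$ is $\emptyset$, and the greatest is $F$. In particular, $\mu(F)$ depends only on the isomorphism type of the ordered set $\Pf(F)$.

\begin{example}\label{exp:mu}
  Let $F := \set{\set{x,y}, \set{\ol{x},z}, \set{\ol{x},\ol{z}}, \set{\ol{y},z}, \set{\ol{y},\ol{z}}}$, a clause-set from \cite[Example 19]{KZ13}. Every non-empty element of $\Pf(F)$ contains $\set{x,y}$, while any one of the other four clauses can be removed without creating a pure literal. So $\mu(F) = 4$. The two results $F/x$ and $F/y$ are different, but each has four clauses.
\end{example}

\begin{lemma}\label{lem:inv}
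  For a singular literal $x$ of $F \in \Musat$, the ordered sets $\Pf(F)$ and $\Pf(F/x)$ are isomorphic. Thus $\mu(F/x) = \mu(F)$.
\end{lemma}
\begin{proof}
Let $C$ be the main clause of $x$. For $T \sse F \sm \set{C}$ put
\[
  T' := \set{\sigma_x(D) : D \in T}, \qquad
  T^+ :=
  \begin{cases}
    T \cup \set{C} & \text{if $\ol{x}$ occurs in $T$,}\\
    T & \text{otherwise.}
  \end{cases}
\]
By Lemma \ref{lem:step}, the sets $T'$ are exactly the subsets of $F/x$. Since $x$ occurs only in $C$, the sets $T^+$ are exactly the subsets of $F$ in which neither $x$ nor $\ol{x}$ is pure. Both $T \mapsto T'$ and $T \mapsto T^+$ preserve and reflect inclusion. By the definition of $\sigma_x$, the occurring literals are related by
\begin{equation}\label{eq:lits}
  \textstyle \bigcup T' = \big(\bigcup T^+\big) \sm \set{x,\ol{x}}.
\end{equation}
So $T^+$ has a pure literal iff $T'$ has one, and $T^+ \mapsto T'$ restricts to an isomorphism from $\Pf(F)$ to $\Pf(F/x)$. \qed
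\end{proof}

\begin{theorem}\label{thm:index}
  For $F \in \Musat$, every complete sequence of singular DP-reductions has length
  \[
    \singind(F) = c(F) - \mu(F).
  \]
\end{theorem}
\begin{proof}
Let $G$ be the result of the sequence. Every literal occurring in $G$ occurs at least twice, so removing one clause does not change the set of occurring literals. Hence $G \sm \set{D} \in \Pf(G)$ for all $D \in G$, and these sets are precisely the maximal elements of $\Pf(G) \sm \set{G}$. With Lemma \ref{lem:inv} we get $c(G) = \mu(G) = \mu(F)$. By Lemma \ref{lem:step}, each step lowers the number of clauses by exactly one. \qed
\end{proof}

Equation (\ref{eq:lits}) for $T = F \sm \set{C}$, where $T^+ = F$, shows that each step also removes exactly one variable. So we obtain:
\begin{corollary}\label{cor:n}
  For $F \in \Musat$ and every $G \in \sdp(F)$ we have $c(G) = \mu(F)$, $\delta(G) = \delta(F)$ and $n(G) = \mu(F) - \delta(F)$.
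\end{corollary}

\section{Confluence of singular DP-reduction}
\label{sec:confl}

\subsection{Minimal counterexamples}

\begin{lemma}\label{lem:comm}
  If singular literals $x, y$ of $F \in \Musat$ have different main clauses, then $\sdp(F/x) \cap \sdp(F/y) \ne \emptyset$.
\end{lemma}
\begin{proof}
If $y = \ol{x}$, then $F/x = F/y$; so assume $\var(x) \ne \var(y)$. Let $C, D$ be the main clauses of $x, y$, so that $x \notin D$ and $y \notin C$. We cannot have both $\ol{x} \in D$ and $\ol{y} \in C$, since $\sigma_x(D)$ is clash-free. By symmetry assume $\ol{y} \notin C$.

By Lemma \ref{lem:step}, $y$ is singular in $F/x$ with main clause $\sigma_x(D)$, and $x$ is singular in $F/y$ with main clause $\sigma_y(C) = C$. So $(F/x)/y$ and $(F/y)/x$ each arise from $F \sm \set{C,D}$ by two substitutions. Since $C$ contains neither $y$ nor $\ol{y}$, their combined effect in either order is to replace $\ol{x}$ by $C \sm \set{x}$ and $\ol{y}$ by $\sigma_x(D \sm \set{y})$. Thus $(F/x)/y = (F/y)/x$, and any complete reduction of this clause-set gives a common result. \qed
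\end{proof}

\begin{lemma}\label{lem:min}
  Let $\sim$ be equality or isomorphism, and let $\mathcal{C} \sse \Musat$ be stable under singular DP-reduction. Suppose that for some $F \in \mathcal{C}$ the elements of $\sdp(F)$ are not all $\sim$-equivalent, and choose such an $F$ with $c(F)$ minimal. Then $F$ has singular literals $x \ne y$ with the same main clause such that $F/x$ and $F/y$ are nonsingular and $F/x \not\sim F/y$.
\end{lemma}
\begin{proof}
Clearly $F$ has a singular literal, and so $\sdp(F)$ is the union of the non-empty sets $\sdp(F/z)$ for singular $z$. By minimality, each $\sdp(F/z)$ lies in one equivalence class $t(z)$. Choose $x, y$ with $t(x) \ne t(y)$. By Lemma \ref{lem:comm} they have the same main clause $C$. Indeed \emph{every} singular literal $z$ lies in $C$, because $t(z)$ differs from $t(x)$ or from $t(y)$.

So every literal of $F$ outside $C$ occurs at least twice. This applies to $\ol{x}$, whence by Lemma \ref{lem:step} the literals of $C \sm \set{x}$ occur at least twice in $F/x$. The other literals of $F/x$ lie outside $C$, and occur as often as in $F$. Thus $F/x$ is nonsingular, and likewise $F/y$. Their classes are $t(x) \ne t(y)$. \qed
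\end{proof}

\subsection{Confluence on saturated $\Musat$}

\begin{definition}\label{def:sat}
  A clause-set $F \in \Musat$ is \textbf{saturated}, written $F \in \Smusat$, if it becomes satisfiable whenever a clause $D$ is replaced by $D \cup \set{a}$, where $a$ is a literal whose variable occurs in $F$ but not in $D$.
\end{definition}
Equivalently, for every $D \in F$ and every literal $a \notin D$, some witness for $D$ makes $a$ true. (For $\ol{a} \in D$, and for $\var(a) \notin \var(F)$, such a witness always exists.) The first part of the next lemma is \cite[Corollary 13]{KZ13}; for singular $z$, the second is contained in \cite[Lemma 12]{KZ13}.

\begin{lemma}\label{lem:sat}
  Consider $F \in \Smusat$.
  \begin{enumerate}
  \item\label{lem:sat1} If $x$ is a singular literal of $F$, then $F/x \in \Smusat$.
  \item\label{lem:sat2} If the literal $z$ occurs in $F$, and a literal $a \ne z$ lies in all clauses containing $z$, then $a$ lies in all clauses containing $\ol{z}$.
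  \end{enumerate}
\end{lemma}
\begin{proof}
For Part \ref{lem:sat1} consider a clause $\sigma_x(D)$ of $F/x$ and a literal $a \notin \sigma_x(D)$ with $\var(a) \in \var(F/x)$. Then $a \ne \ol{x}$, and so $a \notin D$. Some witness for $D$ makes $a$ true, and by Lemma \ref{lem:step} it is a witness for $\sigma_x(D)$.

For Part \ref{lem:sat2} note that $\var(a) \ne \var(z)$, since $a$ and $z$ share a clause. Suppose $\ol{z} \in D \in F$ and $a \notin D$. Take a witness for $D$ making $a$ true, and set $z$ to false. Now $D$ is satisfied, and no clause becomes falsified, since those containing $z$ contain $a$. This contradicts the unsatisfiability of $F$. \qed
\end{proof}

\begin{theorem}\label{thm:sat}
  For $F \in \Smusat$ we have $|\sdp(F)| = 1$.
\end{theorem}
\begin{proof}
Otherwise Lemma \ref{lem:min}, applicable by Part \ref{lem:sat1} of Lemma \ref{lem:sat}, yields a saturated clause-set with singular literals $x \ne y$ in one clause $C$. Some clause $D \ne C$ contains $\ol{x}$. By Part \ref{lem:sat2} it also contains $y$, and so $y$ is not singular. \qed
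\end{proof}
For unsatisfiable hitting clause-sets, this argument against two singular literals in one clause appears in \cite[Section 3]{KZ16}.

\section{Confluence modulo isomorphism on eventually $\Smusat$}
\label{sec:evsat}

\begin{definition}\label{def:evsat}
  A clause-set $F \in \Musat$ is \textbf{eventually saturated}, written $F \in \Esmusat$, if $\sdp(F) \sse \Smusat$.
\end{definition}
This class is stable under singular DP-reduction, since $\sdp(F/x) \sse \sdp(F)$.

\begin{theorem}\label{thm:evsat}
  For $F \in \Esmusat$, all elements of $\sdp(F)$ are isomorphic.
\end{theorem}
\begin{proof}
Otherwise Lemma \ref{lem:min} yields $F \in \Esmusat$ and singular literals $x \ne y$ in one clause $C$ such that $F/x$ and $F/y$ are non-isomorphic and nonsingular, and hence saturated. Let $R := C \sm \set{x,y}$. No clause $D \in F$ contains both $\ol{x}$ and $\ol{y}$, since then $\sigma_x(D)$ would contain $y$ and $\ol{y}$.

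In $F/x$ the literal $y$ occurs precisely in the clauses $\sigma_x(D)$ with $\ol{x} \in D \in F$, and these contain $R$. By Part \ref{lem:sat2} of Lemma \ref{lem:sat}, all clauses of $F/x$ containing $\ol{y}$ contain $R$. The clauses of $F$ containing $\ol{y}$ are unchanged by $\sigma_x$, and so they contain $R$. By symmetry, so do the clauses of $F$ containing $\ol{x}$.

Therefore $F/x$ is $F \sm \set{C}$ with $\ol{x}$ replaced by $y$, while $F/y$ is $F \sm \set{C}$ with $\ol{y}$ replaced by $x$. As the literals $x, y$ do not occur in $F \sm \set{C}$, the renaming $y \mapsto \ol{x}$, $\ol{y} \mapsto x$ turns $F/x$ into $F/y$, a contradiction. \qed
\end{proof}

\begin{example}\label{exp:strict}
  The converses of Theorems \ref{thm:sat} and \ref{thm:evsat} fail. The six binary clauses expressing $u \leftrightarrow v$, $v \leftrightarrow w$ and $w \leftrightarrow \ol{u}$ form a nonsingular $F \in \Musat$ (called $\mathcal{B}_3$ in \cite{AK20}), so $\sdp(F) = \set{F}$. But $F$ is not saturated, since every witness for $\set{u,w}$ makes $v$ false.
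\end{example}

\section{Application to $\Musat_{\delta=2}$}
\label{sec:mu2}

Kleine B\"uning \cite{KB00} showed that every nonsingular $G \in \Musat$ with $\delta(G) = 2$ is isomorphic to
\[
  \big\{ \set{v_1,\dots,v_n},\ \set{\ol{v_1},\dots,\ol{v_n}},\ \set{\ol{v_1},v_2},\dots,\set{\ol{v_{n-1}},v_n},\ \set{\ol{v_n},v_1} \big\},
\]
where $n = n(G) \ge 2$. Together with Corollary \ref{cor:n} this gives:
\begin{corollary}\label{cor:mu2}
  For $F \in \Musat$ with $\delta(F) = 2$, all elements of $\sdp(F)$ are isomorphic to the above clause-set with $n = \mu(F) - 2$.
\end{corollary}

\section{Conclusion and open problems}
\label{sec:open}

The singularity index is well defined because singular DP-reduction preserves the ordered set $\Pf(F)$, from which the final number of clauses can be read off. Section \ref{sec:index} uses minimal unsatisfiability only for the absence of pure literals and the bijectivity of $\sigma_x$. So the same proof applies to any clause-set $F$ without pure literals: every complete sequence in which each step lowers the number of clauses by exactly one has length $c(F) - \mu(F)$. Two problems raised in \cite{KZ13} are not settled here:
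\begin{enumerate}
\item What remains true for arbitrary clause-sets, where resolvents can be lost through clashes or coincidences?
\item For exactly which $F \in \Musat$ is the result unique, or unique up to isomorphism? The isomorphism type of $\Pf(F)$ alone cannot tell, since $F$ shares it with each of its nonsingular results.
\end{enumerate}

\end{document}
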